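\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title{Extrapolation from Polynomial Moments for Divergent Loop Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a linear extrapolation for the Laurent coefficients of dimensionally
regularized Feynman parameter integrals in which no singular integrand is evaluated.
Its input consists of integrals of powers of the Symanzik polynomials with exponents
$0,1,\ldots,2n-1$, which are known exactly. We prove geometric convergence in $n$ for
any number of loops and any real kinematics, with infrared, ultraviolet and threshold
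singularities allowed simultaneously. One choice of weights uses no information on the
singularities and has an error of at most $\exp(-n/\log n)$ for large $n$.
For a massless vertex integral previously treated by double extrapolation, we obtain
an explicit error bound that decreases as $0.9^{\,n}$ up to a power of $n$.
\end{abstract}

\section{Introduction}
\label{intro}
\noindent
Dimensional regularization turns an \emph{infrared (IR)} divergent loop integral into a
meromorphic function of a parameter $\eps$, and the task is to find its first Laurent
coefficients. De Doncker et al.~\cite{source} compute them for massless one-loop
vertices by integrating numerically at decreasing $\eps>0$ and extrapolating. When the
denominator also vanishes inside the domain, they replace $i0$ by $i\delta$ and carry
out a nonlinear extrapolation in $\delta$ for every $\eps$. The accuracy is established
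by comparison with closed forms. They leave the analysis of the method open, and set as
their goal a procedure that does not depend on knowing the singularities. The approach
has since been carried to multi-loop integrals~\cite{kato,multi}, to our knowledge
without a convergence proof.

In this paper we reach that goal by extrapolating from the opposite side. We raise the
exponents in the integrand to non-negative integers, where it is a polynomial, and
recover the Laurent coefficients from the resulting \emph{moments} by one explicit
linear formula. There is no parameter $\delta$ and no integration error. The imaginary
parts are obtained from the same real data. Theorem~\ref{main} proves geometric
convergence for every Feynman parameter integral at real kinematics. It also gives a
nearly geometric rate for weights that do not depend on the polynomials in the
integrand.

The closest convergence theorem we know for a direct integration method is that of
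D\"olz, Duhr, Kova\v{c}i\'c and Semper~\cite{doelz}. They prove stretched exponential
convergence in the number of integrand evaluations for finite one-loop integrals at
Euclidean kinematics. We obtain convergence of this type without any of these three
restrictions, although our exponent depends on the number of propagators. Other
methods first transform the problem, by sector decomposition~\cite{binoth}, by resolving
the regions in which the denominator has a fixed sign~\cite{jones}, or by deriving
difference or differential equations~\cite{laporta,lee,amflow,stieltjes,lairez}.
Those based on such equations reach arbitrary precision, and we do not claim to be
faster once the equations are available. Our formula needs none of these steps.

Several of the ideas used here have precedents. The one-loop moments are, up to known
factors, the coefficients of the large auxiliary mass expansion of Liu and
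Ma~\cite{liuma}. Panzer and Yeats~\cite{panzer} conjecture that a sequence built from
powers of the graph polynomial determines the Feynman period. Henrion and
Lasserre~\cite{henrion} obtain volumes from moments at a geometric rate, for sublevel
sets of positive quasi-homogeneous polynomials. Interpolating at even integers after
cancelling a pole is the idea of Ma\'slanka's series for the Riemann zeta function
(see~\cite{flajolet}), and rational interpolation with reflected poles is
classical~\cite{walsh}. Our contribution is the extrapolation formula for loop
integrals and its convergence theory, which rests on a growth estimate for the
analytically continued integral.

Section~\ref{secext} defines the extrapolation and states the theorem. The growth
estimate is derived in Section~\ref{secgrowth}. Section~\ref{secloops} proves the
theorem and discusses cost, conditioning and sharpness. Section~\ref{secone} treats
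one-loop integrals and gives explicit bounds for the scalar vertices of~\cite{source}.
No numerical experiments are reported.

\section{Extrapolation}
\label{secext}
\noindent
Let $\Delta=\{x\in\mathbb R^m \mid x_\nu\ge0,\ \sum x_\nu\le1\}$. Let $N$ and
$f_1,\ldots,f_r$ be real polynomials, where the $f_j$ are not identically zero and are
scaled so that $|f_j|\le1$ on $\Delta$. For $\re z_j>0$ put
\begin{equation}
Z(z)=\int_\Delta N(x)\prod_{j=1}^r\,(f_j(x)-i0)^{z_j}\,dx ,
\label{Z}
\end{equation}
with $(t-i0)^w=e^{-i\pi w}|t|^w$ for $t<0$. This function continues meromorphically to
$\mathbb C^r$~\cite{atiyah}, as will also follow from Lemma~\ref{growth}.

Consider an $L$-loop integral in $4+2\eps$ dimensions with $m+1$ propagators, whose
powers are positive integers with sum $\omega$. Apart from known Gamma and scale
factors it equals
\begin{equation}
I(\eps)=Z(u+\eps v),\qquad u=(\omega-2L-2,\ 2L-\omega),\quad v=(-L-1,\ L).
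\label{feyn}
\end{equation}
Here $f_1,f_2$ are the scaled Symanzik polynomials $\mathcal U,\mathcal F$, and $N$ is a
monomial in the Feynman parameters. Tensor integrals are finite sums of such terms, with
shifted $u$. For $L=1$ we have $\mathcal U=1$ and take $r=1$, $u=2-\omega$, $v=1$.
In what follows $u,v\in\mathbb Z^r$ are arbitrary. We do not assume that the integral
converges for any $\eps$.

With $\one=(1,\ldots,1)$, expand $Z(u+\eps v+\tau\one)$ first in $\tau$ and then in
$\eps$, and let $C_k$ be the coefficient of $\eps^k\tau^0$. Whenever the restriction
in~(\ref{feyn}) exists, that is, when the line is not contained in the polar set of $Z$,
\[
I(\eps)=\sum_k C_k\,\eps^k .
\]
Otherwise $\tau$ serves as an additional analytic regulator. The proofs apply equally to
the coefficients of the other powers of $\tau$.

The input of the extrapolation is the table of moments
\begin{equation}
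S_\ell=\int_\Delta N f_1^{\ell_1}\cdots f_r^{\ell_r}\,dx,\qquad 0\le\ell_j<2n .
\label{moments}
\end{equation}
These follow exactly from $\int_\Delta x^\beta dx=\beta!/(|\beta|+m)!$, in multi-index
notation. To separate the signs, define for $\sigma\in\{0,1\}^r$
\[
Z_\sigma(z)=\int_\Delta N\prod_j(\sgn f_j)^{\sigma_j}|f_j|^{z_j}\,dx,\qquad
\theta_\sigma(z)=\prod_j\frac{1+(-1)^{\sigma_j}e^{-i\pi z_j}}{2}.
\]
Then $Z=\sum_\sigma\theta_\sigma Z_\sigma$, and $Z_\sigma(\ell)=S_\ell$ when
$\ell\equiv\sigma \pmod 2$.

Before interpolating $Z_\sigma$ we cancel its poles up to a depth $K$. Let $A$ be a
finite list of nonzero vectors $a\in\{0,1,2,\ldots\}^r$, with repetitions allowed. Write
$|a|=\sum_ja_j$ and $|A|=\sum_{a\in A}|a|$. We say that $A$ \emph{covers the poles} if
$Z_\sigma(z)/\prod_{a\in A}\Gamma(a\cdot z+1)$ is entire for every $\sigma$. The list
consisting of $m$ copies of every $a$ with $1\le|a|\le H$ is denoted by $A_H$. For
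integers $K\ge1$ and $\kappa\ge0$ set
\begin{equation}
\varphi_M(w)=\prod_{q=1}^M\frac{w+q}{w+M+q},\quad
\Phi_A(z)=\prod_{a\in A}\varphi_{|a|K}(a\cdot z),\quad
W(z)=\Phi_A(z)\prod_{j=1}^r\Bigl(\frac{K}{z_j+2K}\Bigr)^{\kappa K+1}.
\label{W}
\end{equation}
The zeros and poles of $\varphi_M$ are mirror images in the line $\re w=-M-\frac12$.
Hence $|\varphi_M|=1$ on this line and $|\varphi_M|\le1$ to its right. In the same way,
\[
B_s(w)=\prod_{q=0}^{n-1}\frac{w-s-2q}{w+s+2q+2K},\qquad s\in\{0,1\},
\]
has modulus 1 on $\re w=-K$ and modulus at most 1 to the right. The extrapolation is
\begin{equation}
R_\sigma(z)=\sum_{\substack{0\le\ell_j<2n\\ \ell\equiv\sigma\ (\mathrm{mod}\ 2)}}
S_\ell\,\frac{W(\ell)}{W(z)}\prod_{j=1}^r
\frac{B_{\sigma_j}(z_j)}{B'_{\sigma_j}(\ell_j)\,(z_j-\ell_j)},
\qquad R=\sum_\sigma\theta_\sigma R_\sigma .
\label{R}
\end{equation}
For $r=1$ this amounts to solving two $n\times n$ linear systems, one for the even and
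one for the odd moments, with basis functions $1/[W(z)(z+\sigma+2q+2K)]$.
The approximation $\hat C_k$ is the coefficient of $\eps^k\tau^0$ in
$R(u+\eps v+\tau\one)$. If $N$ and the $f_j$ have rational coefficients, then
$\hat C_k\in\mathbb Q[i\pi]$.

\begin{theorem}
\label{main}
For every integral~(\ref{Z}) there is an integer $H_0\ge1$ such that $A_H$ covers the
poles for all $H\ge H_0$, and the following holds with $\kappa_0=mH_0$ for $r\ge2$ and
$\kappa_0=0$ for $r=1$.
\begin{itemize}
\item[(a)] Let $A$ be any list that covers the poles, and let $\kappa\ge\kappa_0$. For
every sufficiently small $\gamma>0$ there is an $\alpha>0$ such that
$K=\lfloor\gamma n\rfloor$ gives
\[
\hat C_k-C_k=\mathcal O(e^{-\alpha n})\quad\mbox{for every }k .
\]
\item[(b)] Take $K=\lfloor n/\log n\rfloor$, $H=\lceil(\log\log n)^{1/(r+2)}\rceil$,
$A=A_H$ and $\kappa=mH$, so that the weights depend neither on $N$ nor on the $f_j$.
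Then for every $k$ and all sufficiently large $n$,
\[
|\hat C_k-C_k|\le e^{-n/\log n}.
\]
\end{itemize}
\end{theorem}

The remainder of the interpolation is controlled by the following lemma.

\begin{lemma}
\label{remainder}
Let $W$ be any rational function that is finite at the nodes $\ell$. Suppose that
$G=WZ_\sigma$ is holomorphic near the set $\{\re z_j\ge-K,\ 1\le j\le r\}$ and
satisfies $|G(z)|\le G_0\prod_jK/|z_j+2K|$ on it. Then for $\re z_j\ge-3K/4$,
\begin{equation}
|Z_\sigma(z)-R_\sigma(z)|\le\frac{G_0}{|W(z)|}
\Bigl(\prod_{j=1}^r\bigl(1+|B_{\sigma_j}(z_j)|\bigr)-1\Bigr).
\label{rem}
\end{equation}
\end{lemma}

\begin{proof}
First let $r=1$, $B=B_\sigma$, and put
$TG(w)=\sum_\ell G(\ell)B(w)/[B'(\ell)(w-\ell)]$, summed over the zeros of $B$. Apply
the residue theorem to $G(\zeta)/[B(\zeta)(\zeta-w)]$, which is
$\mathcal O(|\zeta|^{-2})$ in $\re\zeta\ge-K$. This gives
\[
G(w)-TG(w)=-\frac{B(w)}{2\pi i}\int_{-K-i\infty}^{-K+i\infty}
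\frac{G(\zeta)\,d\zeta}{B(\zeta)(\zeta-w)} .
\]
Since $|B(\zeta)|=1$ on the line, the Cauchy--Schwarz inequality bounds the modulus by
\[
|B(w)|\,\frac{G_0K}{2\pi}\sqrt{\frac{\pi}{K}}\sqrt{\frac{\pi}{K+\re w}}\le G_0|B(w)| .
\]
For general $r$, let $T_j$ act on $z_j$ and put $E_j=1-T_j$. Then
$WR_\sigma=T_1\cdots T_rG$, and $1-T_1\cdots T_r$ is a signed sum of the products
$\prod_{j\in J}E_j$ over nonempty sets $J$. We apply the one-variable bound in each
$z_j$, $j\in J$, and use $K/|z_j+2K|\le1$ in the other variables. The term for $J$ is
then at most $G_0\prod_{j\in J}|B_{\sigma_j}(z_j)|$, and the sum over $J$
gives~(\ref{rem}).
\end{proof}

Near a fixed point, $B_s$ will be of size $(K/n)^K$ up to a power of $n$. We therefore
need $G_0/|W|$ to grow at most exponentially in $K$. A factor $K!$ would destroy the
geometric rate.

\section{Growth of the continued integral}
\label{secgrowth}
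\noindent
In this section and the next, $c$ denotes constants that may change from line to line.
They may depend on the integral and on $u,v$, but not on $z,n,K,A$ or $\kappa$. We write
$(w)_M=w(w+1)\cdots(w+M-1)$ and $t(z)=1+\max_j|z_j|/K$.

We use Hironaka's resolution theorem in the real form of~\cite{atiyah}. For a nonzero
real polynomial $P$ there are a real analytic manifold $X$ and a proper analytic map
$\pi:X\to\mathbb R^m$ which is an isomorphism over $\{P\ne0\}$. Near each point of $X$
there are coordinates $y$, centered at that point, in which $P\circ\pi$ is a monomial
times a nonvanishing analytic function. The resolution enters only the proof, and is
never computed.

\begin{lemma}
\label{growth}
There is an integer $H_0\ge1$ such that $A_{H_0}$ covers the poles and, for every
$K\ge1$, the function $\Phi_{A_{H_0}}Z_\sigma$ is holomorphic in
$\Omega=\{\re z_j>-K-1/(2H_0),\ 1\le j\le r\}$ and satisfies
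\[
|\Phi_{A_{H_0}}(z)Z_\sigma(z)|\le c^K\,t(z)^{\kappa_0K},\qquad z\in\Omega .
\]
For $r=1$ the poles of $Z_\sigma$ are negative and have order at most $m$.
\end{lemma}

\begin{proof}
\emph{Step 1: charts.} Resolve $P=x_1\cdots x_m(1-\sum x_\nu)f_1\cdots f_r$. By unique
factorization, each factor of $P$ also becomes a monomial times a nonvanishing function.
Cover the compact set $\pi^{-1}(\Delta)$ by finitely many coordinate cubes $(-d,d)^m$.
We take $d\le\frac12$ so small that $\pi$ and the logarithms of the moduli of the
nonvanishing functions extend holomorphically near $[-2d,2d]^m$. On each open orthant
of a chart, the factors of $P$ and the Jacobian of $\pi$ have constant signs. Thus the
orthant is mapped either into $\Delta$ or into its complement.

Using a partition of unity and reflecting coordinates, we write $Z_\sigma$ as a signed
sum of a fixed number of integrals
\[
Y(z)=\int_{[0,1]^m}\prod_{\nu=1}^my_\nu^{\,a_\nu\cdot z}\ \psi(y,z)\,dy,\qquad
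\psi=\chi\,g\prod_jU_j^{z_j}.
\]
Here $\chi$ is the cutoff, $g=(N\circ\pi)\det D\pi$, and
$|f_j\circ\pi|=U_j\prod_\nu y_\nu^{a_{\nu j}}\le1$ with $U_j>0$. Let $H_0\ge1$ bound
all the $|a_\nu|$, and put $Q=mH_0K$.

\emph{Step 2: cutoffs.} We let the partition of unity depend on $K$, in such a way that
\begin{equation}
|\partial^\beta\chi|\le c^K\beta!\qquad\mbox{for }|\beta|\le Q .
\label{cut}
\end{equation}
By~\cite[Theorem~1.4.2]{hormander}, each chart has a smooth function $\eta$ that equals
1 on $[-d,d]^m$, is supported in $[-3d/2,3d/2]^m$, and satisfies
$|\partial^\beta\eta|\le(cQ)^{|\beta|}$ for $|\beta|\le Q$. As
$Q^{|\beta|}\le e^{mQ}\beta!$, it satisfies~(\ref{cut}).

Property~(\ref{cut}) is preserved under products, by the Leibniz rule. It is also
preserved, on compact sets, under analytic changes of coordinates. To see this at a
given point, replace the function by its Taylor polynomial of degree $Q$. That
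polynomial is bounded by $c^K$ on the unit polydisc, and Cauchy's estimate applies to
its composition with the coordinate change on a polydisc of fixed radius. We can
therefore number the charts and take $\chi_q=\eta_q\prod_{q'<q}(1-\eta_{q'})$.

\emph{Step 3: integration by parts.} Let $M_\nu=|a_\nu|K$ and $M=(M_1,\ldots,M_m)$, so
that $|M|\le Q$. For $\re z_j>0$,
\begin{equation}
Y(z)\prod_\nu(a_\nu\cdot z+1)_{M_\nu}=(-1)^{|M|}\int_{[0,1]^m}
\prod_\nu y_\nu^{\,a_\nu\cdot z+M_\nu}\ \partial_y^M\psi\,dy .
\label{ibp}
\end{equation}
On a polydisc about $y$ whose radius is a small constant times $1/t(z)$, the function
$\sum_jz_j\log U_j$ varies by at most $cK$. Cauchy's estimate on this polydisc,
together with~(\ref{cut}) and the Leibniz rule, gives
\[
|\partial_y^M\psi|\le c^KM!\ t(z)^{|M|}\prod_jU_j^{\re z_j}.
\]
For $z\in\Omega$, the inequality $|f_j\circ\pi|\le1$ yields
\[
\prod_\nu y_\nu^{\re a_\nu\cdot z+M_\nu}\prod_jU_j^{\re z_j}
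=\prod_j|f_j\circ\pi|^{\re z_j+K}\,U_j^{-K}\le c^K\prod_\nu y_\nu^{-1/2}.
\]
Hence~(\ref{ibp}) is holomorphic in $\Omega$ and bounded there by
$c^KM!\,t(z)^{|M|}$.

The nonzero $a_\nu$ form a sublist of $A_{H_0}$, and
$1/\Gamma(w+1)=(w+1)_{M_\nu}/\Gamma(w+M_\nu+1)$. Since $K$ is arbitrary, $A_{H_0}$
covers the poles. For $r=1$ each of the $m$ factors on the left of~(\ref{ibp}) has only
simple negative zeros, which proves the last assertion.

\emph{Step 4: the denominators.} Let $a_\nu\ne0$ and $w=a_\nu\cdot z$. In $\Omega$ we
have $\re w>-M_\nu-\frac12$, so $|w+M_\nu+q|\ge q/2$ and
$|(w+M_\nu+1)_{M_\nu}|\ge2^{-M_\nu}M_\nu!$. Dividing~(\ref{ibp}) by these products gives
\[
\Bigl|Y(z)\prod_{a_\nu\ne0}\varphi_{M_\nu}(a_\nu\cdot z)\Bigr|\le c^K\,t(z)^{mH_0K}.
\]
The other factors of $\Phi_{A_{H_0}}$ have modulus at most 1 in $\Omega$, so the lemma
follows for $r\ge2$.

For $r=1$ the power of $t(z)$ can be dropped. If $|z|<3K$, then $t(z)<4$. If
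$|z|\ge3K$, then
\[
|w+M_\nu+q|\ge|w+M_\nu+\tfrac12|\ge|w|/2\ge M_\nu\,t(z)/3 ,
\]
so $|(w+M_\nu+1)_{M_\nu}|\ge M_\nu!\,(t(z)/3)^{M_\nu}$.
\end{proof}

To pass to other lists, and later to bound $1/W$, we use the inequality
\begin{equation}
\prod_{q=1}^M\frac{|w+M+q|}{\max(|w+q|,\rho)}\le\frac{16^M}{\rho},
\qquad w\in\mathbb C,\quad 0<\rho\le1,\quad M\ge1 .
\label{elem}
\end{equation}
Indeed, each factor is at most $1+M/\max(|w+q|,\rho)$. Arrange the numbers $|w+q|$ as
$d_0\le\cdots\le d_{M-1}$. A disc containing $q+1$ integers has radius at least $q/2$,
so $d_q\ge q/2$. The product is therefore at most
$(1+M/\rho)\binom{3M-1}{M-1}\le 2^M8^M/\rho$.

\begin{lemma}
\label{anylist}
Let $A$ cover the poles, let $\kappa\ge\kappa_0$, and let $h$ be the maximum of $H_0$
and the $|a|$, $a\in A$. Then the hypothesis of Lemma~\ref{remainder} holds for the
function $W$ of~(\ref{W}), with $G_0=c^Kh^c$.
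\end{lemma}

\begin{proof}
Because $A$ covers the poles, $F=\Phi_AZ_\sigma$ is holomorphic for
$\re z_j>-K-1/(2h)$. Fix $z$ with $\re z_j\ge-K$ and put $\rho=1/(4h)$. On the circle
$z+\rho e^{i\vartheta}\one$ we have $|\Phi_A|\le1$, so Lemma~\ref{growth} gives
$|F|\le c^Kt(z)^{\kappa_0K}/|\Phi_{A_{H_0}}|$ there.

For $a\in A_{H_0}$, $w=a\cdot z$ and $M=|a|K$, Jensen's formula and~(\ref{elem}) give
\[
\frac1{2\pi}\int_0^{2\pi}\log|\varphi_M(w+|a|\rho e^{i\vartheta})|\,d\vartheta
=\sum_{q=1}^M\log\frac{\max(|w+q|,|a|\rho)}{|w+M+q|}\ge-\log\frac{16^M}{\rho}.
\]
Since $\log|F|$ is subharmonic, $\log|F(z)|$ is at most its mean over the circle. It
follows that $|F(z)|\le c^Kh^c\,t(z)^{\kappa_0K}$.

Finally, $|z_j+2K|\ge\max(K,|z_j|)$ for $\re z_j\ge-K$. Hence
$t(z)\le2\prod_j(|z_j+2K|/K)$, and the last factor in~(\ref{W}) absorbs
$t(z)^{\kappa_0K}$, leaving $\prod_jK/|z_j+2K|$.
\end{proof}

\section{Asymptotics for any number of loops}
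\label{secloops}

\subsection{Proof of Theorem~\ref{main}}
\noindent
The existence of $H_0$ is Lemma~\ref{growth}. Let $A,\kappa,h$ be as in
Lemma~\ref{anylist}. Fix an integer $p$ with $2p\ge1+\max_j|u_j|$, and suppose
$3p\le K\le n$. For $|w|\le2p$,
\[
|B_s(w)|\le\prod_{q=1}^n\frac{q+p}{q+K-p-1}
=\frac{\binom{n+p}{n}}{\binom{n+K-p-1}{n}}
\le\frac{(n+1)^{2p+1}}{\binom{n+K}{n}}\le(n+1)^{2p+1}\Bigl(\frac Kn\Bigr)^K .
\]
Let $0<\rho\le1$, and let $z$ satisfy $|z_j|\le2p$ and $|a\cdot z+q|\ge\rho$ for all
$a\in A$ and $q\ge1$. By~(\ref{elem}) and $|z_j+2K|\le3K$,
\begin{equation}
1/|W(z)|\le\rho^{-|A|}\,16^{|A|K}\,3^{r(\kappa K+1)} .
\label{Wlow}
\end{equation}
Lemmas~\ref{remainder} and~\ref{anylist}, with $|B_s|\le1$, now give
\begin{equation}
|Z_\sigma(z)-R_\sigma(z)|\le(cnh)^c\,\rho^{-|A|}
\Bigl(c\,16^{|A|}\,3^{r\kappa}\,\frac Kn\Bigr)^K .
\label{point}
\end{equation}

Next let $V=\max(1,|v_1|,\ldots,|v_r|)$ and consider $z=u+\eps v+\tau\one$ with
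\[
0<|\eps|\le\frac1{4hV},\qquad 0<|\tau|\le\frac{|\eps|}{2h}.
\]
We have $a\cdot z+q=q'+(a\cdot v)\eps+|a|\tau$, where $q'$ and $a\cdot v$ are integers.
Its modulus is at least $\frac12$ if $q'\ne0$, at least $|\eps|/2$ if $q'=0$ and
$a\cdot v\ne0$, and at least $|\tau|$ otherwise. So $Z$ and $R$ are holomorphic on this
set, and~(\ref{point}) applies on the torus $|\eps|=1/(4hV)$, $|\tau|=\rho=1/(8h^2V)$.
The $\theta_\sigma$ are bounded there, and Cauchy's formula for the coefficient of
$\eps^k\tau^0$ gives
\begin{equation}
|\hat C_k-C_k|\le(cnh)^c\,(8h^2V)^{|A|+|k|}
\Bigl(c\,16^{|A|}\,3^{r\kappa}\,\frac Kn\Bigr)^K .
\label{master}
\end{equation}

For part (a), choose $\gamma\le1$ with $c\,16^{|A|}3^{r\kappa}\gamma\le\frac12$.
Then~(\ref{master}) is $\mathcal O(n^c2^{-\gamma n})$.

For part (b), we have $H\ge H_0$ for large $n$, and then $h=H$. Moreover
$|A_H|\le mH(H+1)^r=o(\log\log n)$, so $c\,16^{|A|}3^{r\kappa}=(\log n)^{o(1)}$.
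The right side of~(\ref{master}) is thus at most
$\exp(-(1-o(1))\,n\log\log n/\log n)$, which is eventually below $e^{-n/\log n}$.
\qed

\subsection{Cost, conditioning and sharpness}
\noindent
Fix the integral and the parameters of part (a). Each polynomial $Nf^\ell$ has
$\mathcal O(n^m)$ coefficients and is obtained from an earlier one by multiplication
with some $f_j$. The weights for a given $k$ cost $\mathcal O(n^{r+1})$ operations.
Thus $d$ digits of $C_k$ require $\mathcal O(d^{\,m+r})$ arithmetic operations, where
$r\le2$ for a Feynman integral.

The moments are also given exactly by one product Gauss rule on $\Delta$ with
$P=\mathcal O(n^m)$ points $\xi_q$ and weights $w_q$. Then
\[
\hat C_k=\sum_{q=1}^Pw_q\,N(\xi_q)\,\Pi_k\bigl(f_1(\xi_q),\ldots,f_r(\xi_q)\bigr),
\]
where the polynomial $\Pi_k$ is read off from~(\ref{R}). This is a cubature formula for
the Laurent coefficient with error $\mathcal O(\exp(-\alpha'P^{1/m}))$, for some
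$\alpha'>0$. Its points are not adapted to the singularities.

The sum~(\ref{R}) involves cancellation, and requires exact or multiple precision
arithmetic. At a node, $|W(\ell)|\le1$ and $1/|B_s'(\ell_j)|\le(6n)^n/(n-1)!$.
With~(\ref{Wlow}), the weights are therefore at most $e^{\mathcal O(n)}$, so moments
with $\mathcal O(d)$ correct digits suffice.

The geometric order of convergence is the best possible for these data. The constants
in~(\ref{master}) depend on $N$ only through its maximum on a fixed complex
neighborhood of $\Delta$. Take $m=r=1$, $f=x$, $u=-1$, $v=1$ and
$N=\pm100^{-n}P_{2n}(2x-1)$, where $P_{2n}$ is the Legendre polynomial. On $|x|\le2$ we
have $|N|\le100^{-n}P_{2n}(5)\le1$. All the moments~(\ref{moments}) vanish, while
$C_{-1}=N(0)=\pm100^{-n}$. Any method that uses only these moments therefore has an
error of at least $100^{-n}$ for one of the two signs.

We note that~(\ref{point}) also applies at $z=0$. With $r=1$ and $N=1$ it gives the
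volume $(Z_0(0)+Z_1(0))/2$ of $\{x\in\Delta\mid f(x)>0\}$ at a geometric rate, for an
arbitrary polynomial $f$. This removes the positivity and quasi-homogeneity assumed
in~\cite{henrion}, but without the explicit rate and two-sided bounds obtained there.

\section{Asymptotics for one-loop integrals}
\label{secone}

\subsection{Poles for arbitrary masses and momenta}
\noindent
At one loop a covering list can be given in advance. The proof uses dimension shift
relations of the familiar type~\cite{bdk}.

\begin{proposition}
\label{oneloop}
If $r=1$ and $\deg f\le2$, then the list of $m$ copies of $a=2$ covers the poles. Hence
Theorem~\ref{main}(a) applies to every one-loop integral with
\[
W(z)=\varphi_{2K}(2z)^m\,\frac{K}{z+2K}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{growth} the poles are negative and of order at most $m$. It remains to show
that they lie in $\frac12\mathbb Z$. We use induction on $m$, for all $N$ and $\sigma$
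together. For $m=0$ the function is entire. Write $Z_\sigma[N]$ to show the numerator,
with $\sigma$ taken modulo 2. Let $\mathcal B$ stand for sums of integrals of the same
type over the facets of $\Delta$, evaluated at $z+1$. A facet on which $f$ vanishes
identically contributes zero. By induction, $\mathcal B$ has no poles outside
$\frac12\mathbb Z$.

A polynomial of degree at most 2 either has a direction $e$ with $\partial_ef=1$, or has
a critical point $x^*$. Put $g=(\sgn f)^{\sigma+1}|f|^{z+1}$, with $\re z>0$. In the
first case the divergence theorem for the field $eNg$ gives
\[
(z+1)\,Z_\sigma[N](z)+Z_{\sigma+1}[\partial_eN](z+1)=\mathcal B .
\]
In the second case $(x-x^*)\cdot\nabla f=2(f-f(x^*))$. By linearity we may take $N$
homogeneous of degree $b$ in $x-x^*$, and the field $(x-x^*)Ng$ gives
\[
(m+b+2z+2)\,Z_{\sigma+1}[N](z+1)-2(z+1)f(x^*)\,Z_\sigma[N](z)=\mathcal B .
\]
If $f(x^*)=0$, the claim follows at once. In the other cases the relation expresses the
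value at $z$ by values at $z+1$, with a division by $z+1$ only. Starting from
$\re z>0$ and moving to the left in unit steps, we meet no poles outside
$\frac12\mathbb Z$.
\end{proof}

With this $W$ and $K=\lfloor n/\log n\rfloor$, no kinematic constant has to be chosen,
and~(\ref{master}) bounds the error by $\exp(-(1-o(1))\,n\log\log n/\log n)$.

\subsection{Computation of $J_3(0,p_2^2,p_3^2)$ from moments}
\noindent
In the normalization of~\cite{source}, the scalar massless vertex is
\[
J_3=-\frac{\Gamma(1-\eps)\,e^{-\gamma_E\eps}}{(4\pi)^2}\int_0^1\!dx\int_0^{1-x}\!dy\,
(D-i0)^{\eps-1},\qquad D=-(p_3^2-p_2^2)\,xy-p_2^2\,y(1-y).
\]
Assume $p_2^2p_3^2\le0$, with $p_2^2,p_3^2$ not both zero. This includes the case of one
off-shell particle, and the case of two off-shell particles in which $D$ vanishes
inside the triangle. Put
\[
s_0=\max(|p_2^2|,|p_3^2|),\qquad \lambda=\min(|p_2^2|,|p_3^2|)/s_0,\qquad f=4D/s_0 ,
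\]
and let $\Lambda=\lambda$ if $\lambda>0$ and $\Lambda=1$ if $\lambda=0$. With $N=1$,
\begin{equation}
J_3=-(4\pi)^{-2}\,\Gamma(1-\eps)\,e^{-\gamma_E\eps}\,(s_0/4)^{\eps-1}\,Z(\eps-1).
\label{J3}
\end{equation}
Here only the first pole can be double, and we use~(\ref{R}) with the shorter factor
\[
W(z)=\varphi_K(z)\,\frac{K(z+1)}{(z+2K)^2}.
\]

\begin{proposition}
\label{vertex}
For $K\ge3$, $n\ge1$ and $|\eps|=\frac12$,
\begin{equation}
|Z(\eps-1)-R(\eps-1)|\le E:=5\,(2K+1)^2\sqrt{2n+1}\,\Bigl(1+\frac nK\Bigr)
\frac{(4/\Lambda)^K}{\binom{n+K}{K}} .
\label{E}
\end{equation}
If $K/(n+K)=\Lambda/4$, the last fraction is at most $(n+K+1)(1-\Lambda/4)^n$.
\end{proposition}

\begin{proof}
The substitution $x=(1-y)\xi$ turns $f$ into $\pm4y(1-y)$ times a linear function of
$\xi\in[0,1]$ with range $[-\lambda,1]$. With $z=\eps-1$ this gives
\[
Z_\sigma(z)=\pm\frac{\sqrt\pi\,\Gamma(\eps)}{\Gamma(\eps+\frac12)}\,
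\frac{1+(-1)^\sigma\lambda^\eps}{4(1+\lambda)\,\eps},
\]
where $\lambda^\eps=0$ if $\lambda=0$. We need this closed form only to estimate $G_0$.
On the line $\eps=\frac12-K+iy$,
\[
\Bigl|\frac{\sqrt\pi\,\Gamma(\eps)}{\Gamma(\eps+\frac12)}\Bigr|
=\Bigl|\frac{\sqrt\pi\,\Gamma(\frac12+iy)}{\Gamma(1+iy)}\Bigr|
\prod_{q=1}^K\frac{|q-1-iy|}{|q-\frac12-iy|}\le\pi ,
\]
because the first factor on the right is the modulus of the Beta integral with
arguments $\frac12+iy$ and $\frac12$. Also $|1\pm\lambda^\eps|\le(1+\lambda)\Lambda^{-K}$
on this line.

The function $\varphi_K(z)\frac{z+1}{z+2K}Z_\sigma(z)$ is holomorphic for
$\re z\ge-K-\frac12$, and tends to 0 at infinity there by Stirling's formula. Its
rational factor has modulus 1 on the boundary. By the maximum principle,
Lemma~\ref{remainder} applies with $G_0=\pi\Lambda^{-K}/(4K-2)$.

Now let $|\eps|=\frac12$. Then
\[
\frac1{|\varphi_K(z)|}=\prod_{q=0}^{K-1}\Bigl|1+\frac K{\eps+q}\Bigr|
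\le(2K+1)^2\binom{2K-2}{K-2}\le\frac{(2K+1)^2\,4^K}8,
\qquad\frac{|z+2K|^2}{K|z+1|}\le8K .
\]
As $\pi K\le4K-2$, we obtain $G_0/|W(z)|\le(2K+1)^2(4/\Lambda)^K$. Since
$|z|\le\frac32$ and $(1+\frac1{2q})^2\le\frac{2q+1}{2q-1}$,
\[
|B_\sigma(z)|\le\prod_{q=1}^n\frac{q+\frac12}{q+K-1}
\le\frac{\sqrt{2n+1}}{\binom{n+K-1}{n}}
=\frac{\sqrt{2n+1}\,(1+n/K)}{\binom{n+K}{K}} .
\]
Finally $|\theta_0|+|\theta_1|\le(1+e^\pi)^{1/2}<5$, which proves~(\ref{E}).

If $K/(n+K)=\Lambda/4$, then $\binom{n+K}{K}(\Lambda/4)^K(1-\Lambda/4)^n$ is the largest
of the $n+K+1$ terms of a binomial distribution. It is thus at least $1/(n+K+1)$.
\end{proof}

The double extrapolation of~\cite{source} is carried out at $p_2^2=40$, $p_3^2=-100$,
where $\lambda=2/5$. Taking $n=9K$ gives
\[
E\le50\,(2K+1)^2\,(10K+1)\sqrt{18K+1}\ \,0.9^{\,n}.
\]
For $K=100$, that is, with 1800 rational moments, $E<6\times10^{-31}$. On
$|\eps|=\frac12$ the prefactor in~(\ref{J3}) is at most
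$(4\pi)^{-2}\sqrt\pi\,e^{\gamma_E/2}/5<0.003$. By Cauchy's estimate, the error in each
coefficient $\tilde C_k$ of $J_3=\sum_k\tilde C_k\eps^k$ is then below
$2^{k+1}\times10^{-33}$. Table~\ref{compare} compares this with the errors reported
in~\cite{source}.

\begin{table}[ht]
\centering
\begin{small}
\begin{tabular}{|l|l|c|c|}\hline
{\sc Method} & {\sc Part} & $\tilde C_{-1}$ & $\tilde C_0$\\ \hline
Double extrapolation~\cite{source} & real & 3.96e-18 & 2.69e-16\\
Double extrapolation~\cite{source} & imaginary & 5.84e-16 & 5.64e-14\\
Hypergeometric representation~\cite{source} & real & 2.63e-29 & 1.12e-25\\ \hline
Bound from~(\ref{E}), $n=900$, $K=100$ & both & $<$ 1e-33 & $<$ 2e-33\\ \hline
\end{tabular}
\end{small}
\caption{Absolute errors for $p_2^2=40$, $p_3^2=-100$. The first three rows are the
smallest errors listed in~\cite{source}, obtained in quadruple precision. The last row
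is a proved bound for exact arithmetic, and not the result of a run.}
\label{compare}
\end{table}

For one off-shell particle we have $\Lambda=1$, and $n=3K$ gives the rate $(3/4)^n$.
With $K=100$ we find $E<2.7\times10^{-28}$. At $p_3^2=100$, the coefficients of
$\eps^{-2},\eps^{-1},\eps^0$ in $(4\pi)^2p_3^2J_3$ then have errors below
$1.3\times10^{-26}$. They have modulus at least 1, so this also bounds the relative
errors. The best relative errors reported for these coefficients in~\cite{source} range
from $7.88\times10^{-25}$ to $4.0\times10^{-19}$.

\section*{Conclusions}
\noindent
The Laurent coefficients of a Feynman parameter integral at real kinematics are limits
of explicit linear combinations of polynomial moments. The convergence is geometric,
which is the best possible order for these data, and it remains nearly geometric for
weights that use no information about the singularities. For the vertex with an
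interior singularity, one linear formula with an explicit error bound replaces the
double extrapolation and its singular integrations.

Some limitations remain. In Theorem~\ref{main} the constants, and beyond one loop the
integer $H_0$, come from a resolution of singularities and are not explicit. Part (b)
is an asymptotic statement whose threshold may be very large. The operation count is
polynomial in the number of digits, but its degree grows with the number of propagators.
Short covering lists for multi-loop graphs, computable error bounds of the
type~(\ref{E}), and an implementation are the natural next steps.

\end{document}
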